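# Adaptive phase estimation at the quantum limit for quantum error correcting codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Systematic phase shifts between the components of an encoded quantum state must be measured before they can be removed. For the seven-qubit Steane code, the adaptive Bayesian method of Martínez-García, Vodola and Müller reaches a variance $16/n$ per phase from $n$ copies of the state. We show that the same single-qubit operations give a mean squared error $(4+o(1))/n$, uniformly in the unknown phases, and that no measurement achieves a smaller constant. We then treat arbitrary stabiliser states, with each qubit read out in the $Z$ basis or in an equatorial basis. A growing family of codes approaches the quantum limit if and only if it contains growing simplex codes as minors. Hexagonal colour codes of distance $D$ come within a factor $1+O(1/D)$ of the limit, whereas surface codes stay a constant factor away. The worst-case factor over all large codes tends to exactly two.

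## 1. Introduction

Quantum error correction protects information by storing it in entangled states of many qubits [1]. The circuits that prepare these states suffer from random noise and from reproducible errors. A common reproducible error is an unknown phase on each computational basis component of the state. Such phases drift, so they should be estimated from as few preparations as possible.

For the Steane code [2], the smallest two-dimensional colour code [3], Müller *et al.* introduced the Phase Optimisation Method (PHOM) [4]. Martínez-García, Vodola and Müller [5] found that its variance is about $224/n$ per phase after $n$ preparations. They reduced this to $16/n$ with an adaptive Bayesian method based on single-qubit $Z$ rotations and $X$ readout.

When arbitrary measurements on the whole register are available, the quantum Cramér–Rao bound for multiple phases can be attained [6–9]. Single-qubit measurements with feed-forward attain it for one parameter of a pure state [10]. For many parameters, Mao *et al.* [11] showed that they come within a factor $4N$ of the matrix bound for every $N$-qubit pure state, and within a constant factor for Haar-typical states, given a close prior estimate. Grewal *et al.* [12] obtained pure-state tomography from Pauli measurements with the optimal copy number up to logarithmic factors. These results do not determine whether single-qubit measurements can reach the quantum limit itself for the phases of a code state.

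In this work we answer that question. For the Steane code we obtain the optimal value $4/n$ with the operations used in [5]. For general codes we identify a combinatorial parameter that decides whether the limit can be approached by $Z$ and equatorial measurements. We show that it is large for colour codes and at most two for surface codes. Our upper bounds concern explicit estimators and require no prior knowledge of the phases.

Several ingredients come from earlier work. Measuring slightly away from a null of the signal is the displaced-null idea of Girotti, Godley and Guţă [9], and two-stage estimation is standard [13]. Reading all qubits but one in the $Z$ basis is used in [11, 14]. The description of code states by matroid minors appears in [15]. One of our lower bounds combines random states with a count of measurement strategies, in the spirit of [16].

Section 2 explains the estimator for one qubit. Section 3 defines the multi-qubit problem and its quantum limit. Section 4 treats the two- and three-plaquette states of the Steane code, and Section 5 treats general codes. Section 6 compares the results. The longer derivations are in the appendices.

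## 2. One qubit case

Consider the state $(|0\rangle+e^{i\phi}|1\rangle)/\sqrt2$ and a rough estimate $\tilde\phi$ with error $\delta=\phi-\tilde\phi$. We remove the phase $\tilde\phi$ and give $|0\rangle$ an extra phase $\tau\beta$, where $0<\beta\le\pi/2$ and $\tau=\pm1$ is uniformly random. A measurement of $X$ gives $M=\pm1$ with mean $\cos(\delta-\tau\beta)$. The statistic $T=\tau(M-1)/\sin\beta$ therefore satisfies

$$
\mathbb E\,T=\sin\delta,\qquad \mathbb E\,T^2=\frac{2(1-\cos\beta\cos\delta)}{\sin^2\beta}. \tag{1}
$$

For $|\delta|\ll\beta\ll1$ the second moment tends to $1$. Averaging $T$ then gives the same variance $1/n$ as the usual measurement at quadrature.

For one qubit nothing is gained. However, the information is now carried by rare outcomes $M=-1$. In a code state there are many rare outcomes, one for each nontrivial syndrome, and they can all be used at once.

## 3. Characterisation of multi-qubit states

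### 3.1. States and measurements

Let $C\subseteq\mathbb F_2^N$ be a linear code of dimension $r\geq1$, and put $d=2^r$. An *information set* $J$ is a set of $r$ qubits whose values $x\in\mathbb F_2^J$ determine the codeword $c(x)$. Qubit $q$ then has the value $g_q\cdot x$ for a fixed vector $g_q$. We study the states

$$
|\psi_\phi\rangle=\frac1{\sqrt d}\sum_{x\in\mathbb F_2^J}e^{i\phi_x}|c(x)\rangle \tag{2}
$$

with all phases unknown. For the logical zero of a CSS code, $C$ is spanned by the supports of the $X$-type stabilisers. Up to known bit flips, every stabiliser state with phase errors has the form (2).

Write $|\cdot|_{2\pi}$ for the distance to the nearest multiple of $2\pi$. We judge an estimate $\hat\phi$ obtained from $n$ copies by

$$
\sigma_n^2=\sup_\phi\,\max_{x\ne x'}\ \mathbb E\,\big|(\hat\phi_x-\hat\phi_{x'})-(\phi_x-\phi_{x'})\big|_{2\pi}^2 . \tag{3}
$$

The phases considered in [5] are those with $x'=0$, so upper bounds on $\sigma_n^2$ apply to each of them.

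A *$Z$/equatorial protocol* measures the copies one after another. Each qubit is measured once, either in the $Z$ basis or in the $X$ basis after a $Z$ rotation. The order, bases and angles may depend on random numbers and on all earlier outcomes. This class contains the methods of [4, 5] and all adaptive single-qubit Pauli measurements of successive copies.

### 3.2. The quantum limit

We use the van Trees inequality [17]. Let $t\in\mathbb R^p$ have a compactly supported, continuously differentiable prior density $\varpi$ with $I=\int|\nabla\varpi|^2/\varpi<\infty$. If $F_n$ is the Fisher information matrix of the data, every estimator obeys

$$
\mathbb E\|\hat t-t\|^2\ge\frac{p^2}{\mathbb E_\varpi\operatorname{tr}F_n+I}. \tag{4}
$$

It gives the following form of the quantum Cramér–Rao bound, which also covers biased estimators.

**Proposition 1.** *For any measurement, including a joint measurement of all copies, and any pair $x\ne x'$, the worst-case mean squared error of $\phi_x-\phi_{x'}$ is at least $d/(2n+4d)$.*

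*Proof.* Set $\phi_x=-\phi_{x'}=t/2$ and all other phases to zero. The quantum Fisher information is $2/d$ per copy, so $F_n\le2n/d$ [18]. Take $\varpi=(2/\pi)\cos^2t$ on $[-\pi/2,\pi/2]$, for which $I=4$. The map $\hat t\mapsto\arcsin(\sin\hat t)$ is 1-Lipschitz on the circle and fixes this interval. It therefore turns a circular estimate into a real one without increasing the error. Now apply (4). ∎

We accordingly define the *overhead* of a code as

$$
\Gamma(C)=\inf\ \limsup_{n\to\infty}\frac{\sigma_n^2}{d/(2n)}\ \ge1, \tag{5}
$$

where the infimum is over sequences of $Z$/equatorial protocols.

### 3.3. Complete sets

Call a nonempty subset $K\subseteq J$ *complete* if every nonzero vector of $\mathbb F_2^K$ occurs among the restrictions $g_q|_K$. Every one-element subset is complete. Let $\kappa(C)$ be the largest size of a complete set, over all information sets. In coding language, this is the largest dimension of a simplex code obtainable from $C$ by shortening and puncturing, that is, as a minor (see Lemma 1 in Appendix B).

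The Steane code has $X$-type generators $X_1X_2X_3X_4$, $X_2X_3X_5X_6$ and $X_3X_4X_6X_7$. With $J=\{1,5,7\}$,

$$
(g_1,\dots,g_7)=(100,\,110,\,111,\,101,\,010,\,011,\,001).
$$

Thus $J$ itself is complete. The same is true of $J=\{1,5\}$ for the two-plaquette state, which uses only the first two generators.

## 4. Two- and three-plaquette cases

### 4.1. Common-offset method

Suppose that $J$ is complete. The operator $Z_q$ multiplies $|c(x)\rangle$ by $(-1)^{g_q\cdot x}$. These characters and the constant span all real functions of $x$. Single-qubit $Z$ rotations can therefore add any desired phases to (2), up to a global phase.

Reading all qubits in the $X$ basis gives the value $M_x=\pm1$ of every stabiliser $X^{c(x)}=\prod_q X_q^{c_q(x)}$. If the phases just before readout are $\alpha_z$, then

$$
\mathbb E\,M_x=\frac1d\sum_z\cos(\alpha_{z+x}-\alpha_z). \tag{6}
$$

Fix the global phase by $\phi_0=0$. The method has three steps.

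1. On each of $n_0=\lceil n^{2/3}\rceil$ copies, subtract independent uniform phases $\theta_x$ and read out. Let $\tilde\phi_x$ be the argument of the sample mean of $e^{i(\theta_x-\theta_0)}M_x$.
2. On each remaining copy, subtract $\tilde\phi$ and add the phase $\tau\beta$ to the component $x=0$ alone. Here $\tau$ is a fresh random sign and $\beta=n^{-1/6}$. Read out.
3. Output $\hat\phi_x=\tilde\phi_x+\overline{T}_x$, where the bar denotes the sample mean over step 2 of

$$
T_x=\frac{d\,\tau\,(M_x-1)}{2\sin\beta}. \tag{7}
$$

In both Steane-code cases all nonzero codewords have weight four. The offset in step 2 is then the same rotation $e^{i\tau\beta Z/8}$ on every qubit.

### 4.2. Efficiency of the method

Put $\delta=\phi-\tilde\phi$. Only the terms $z=0$ and $z=x$ of (6) depend on $\tau$, and both equal $\cos(\delta_x-\tau\beta)$. Using $(M_x-1)^2=2(1-M_x)$, we obtain for $x\neq0$ the exact formulas

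$$
\mathbb E\,T_x=\sin\delta_x,\qquad
\mathbb E\,T_x^2=\frac d{\sin^2\beta}\Big[1-\cos\beta\cos\delta_x+\sum_{z\ne0,x}\sin^2\frac{\delta_{z+x}-\delta_z}2\Big]. \tag{8}
$$

At $\delta=0$ the second moment is $d/(1+\cos\beta)$, which tends to $d/2$. In [5] the offsets are $\pm\pi/2$ with an independent sign for each phase. Each stabiliser outcome is then an unbiased coin on average, and the corresponding constant is $d^2/4$. A small common offset keeps all stabilisers close to $+1$ and removes this excess noise.

Including the error of step 1 gives the following result, proved in Appendix A.

**Theorem 1.** *If $C$ has a complete information set, the common-offset method satisfies*

$$
\sigma_n^2=\frac d{2n}+O(n^{-4/3}).
$$

*The leading term is $2/n$ for the two-plaquette state and $4/n$ for the Steane state. By Proposition 1, no measurement improves these constants, even for a single phase.*

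The advantage of a common sign survives imperfect contrast. Suppose that phase flips and readout errors multiply (6) by a known factor $\nu\in(0,1]$, and let $d=8$. Replace (7) by $4\tau(M_x-M^*)/(\nu\sin\beta)$ with $M^*=\nu(3+\cos\beta)/4$. The mean is still $\sin\delta_x$, and the variance at $\delta=0$ is

$$
\frac{16-\nu^2(3+\cos\beta)^2}{\nu^2\sin^2\beta}.
$$

Even the fixed choice $\beta=\pi/2$ gives $16/\nu^2-9$. The marginal likelihood of [5] gives $16/\nu^2$ at the same contrast.

## 5. Many-plaquette case

A larger code usually has far more phases than qubits, so single-qubit rotations cannot cancel them all. We overcome this by first projecting onto a block of components on which cancellation is possible.

### 5.1. Block method

Fix an information set $J$ and a probability distribution $\mu$ on complete subsets that together cover $J$. For nonzero $u\in\mathbb F_2^J$ define

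$$
\lambda_u=\Pr_{K\sim\mu}\,[\,u|_K\ne0\,]>0 .
$$

For each copy, draw $K$ from $\mu$, put $b=2^{|K|}$, and write $x=(z,y)$ with $z=x|_K$. Measure the qubits of $J\setminus K$ in the $Z$ basis. The outcome $y$ is uniform and leaves the state

$$
b^{-1/2}\sum_z e^{i\phi_{(z,y)}}|c(z,y)\rangle .
$$

Since $K$ is complete and $y$ is known, $Z$ rotations can add arbitrary phases to these $b$ components. We then read the remaining qubits in the $X$ basis. This gives the values $M_z=(-1)^{S\cdot z}$ of the operators $X^{c(z,0)}$, which define a syndrome $S\in\mathbb F_2^K$.

The first $n_0$ copies are used with random phases to obtain a rough estimate $\tilde\phi$, as described in Appendix A. On the other copies we subtract $\tilde\phi_{(z,y)}$ and add $\tau\beta$ to the component $z=0$. The values of $n_0$ and $\beta$ are as before. For each nonzero $u=(s,t)$, with $s=u|_K$, we record

$$
\xi_u=\frac{b\,\tau\,(-1)^{t\cdot y}}{2\lambda_u\sin\beta}\;\mathbf 1[S=s\ne0].
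$$

The output is

$$
\hat\phi_x=\tilde\phi_x+\sum_{u\ne0}(-1)^{u\cdot x}\,\overline{\xi}_u. \tag{9}
$$

Only one round of feed-forward is needed within a copy. For $K=J$, the estimated phase differences coincide with those of Section 4.

**Theorem 2.** *The block method satisfies*

$$
\sigma_n^2\le\frac1n\max_{x\ne0}\sum_{u:\,u\cdot x=1}\frac1{\lambda_u}+O(n^{-4/3}), \tag{10}
$$

*with a constant depending only on $C$ and $\mu$. Consequently every code obeys*

$$
\Gamma(C)\le\min\Big\{\,2+\frac{12}{r+1},\ \big(1+2^{\,1-\kappa(C)/2}\big)^2\Big\}. \tag{11}
$$

The proof is in Appendix A. The second bound does not depend on $r$: one large complete set suffices to estimate all $2^r-1$ phases almost optimally.

### 5.2. Colour codes and surface codes

In Appendix B we construct large complete sets inside the hexagonal colour code.

**Theorem 3.** *Let $C$ be spanned by the plaquettes of a hexagonal colour code whose bulk contains an $\ell\times\ell$ rhombus of plaquettes, with $\ell\ge16$. Then $2^{\kappa(C)}>(\ell/16)^2$, and hence*

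$$
\Gamma(C)\le(1+32/\ell)^2 .
$$

A triangular colour code of distance $D$ contains such a rhombus with $\ell$ of order $D$. Its overhead is therefore $1+O(1/D)$.

Surface codes behave differently. Each qubit belongs to at most two $X$-type generators, so their span $C$ is the cut space of a graph whose edges are the qubits. Setting the qubits of $J\setminus K$ to zero contracts edges and leaves a graph of rank $k=|K|$. Such a graph has at most $k(k+1)/2$ edges, apart from loops and parallel edges. This is less than $2^k-1$ for $k\ge3$. Thus $\kappa(C)\le2$ for every surface code.

### 5.3. Limits on the efficiency

The following bounds are proved in Appendix C.

**Theorem 4.**

*(a) If the copies are measured separately, and no measurement depends on outcomes from other copies, then $\liminf_n n\sigma_n^2\ge d-1$.*

*(b) For $C=\mathbb F_2^r$, every adaptive protocol that measures successive copies with single-qubit measurements, in arbitrary bases, has $\liminf_n n\sigma_n^2\ge d-1$.*

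*(c) For every $k$ there are $\gamma_k>0$ and $r_k$ such that $\kappa(C)<k$ and $r\ge r_k$ imply $\Gamma(C)\ge1+\gamma_k$.*

For the Steane code, part (a) gives $7/n$, so the adaptive step of Theorem 1 is necessary. Part (b) and (11) place the largest overhead among codes of dimension $r$ between $2-2^{1-r}$ and $2+12/(r+1)$. Part (c) and (11) give the following characterisation.

**Corollary.** *For any sequence of codes with $r\to\infty$,*

$$
\Gamma(C)\to1\quad\Longleftrightarrow\quad\kappa(C)\to\infty .
$$

*In particular, hexagonal colour codes approach the quantum limit and surface codes do not.*

This is compatible with the equivalence between a colour code and two copies of the toric code [19], because that equivalence uses entangling gates.

## 6. Conclusions and outlook

We have shown that the phases of the Steane state can be estimated at the quantum limit with single-qubit rotations and readout. The table lists the leading error per phase.

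| Method | Two plaquettes | Three plaquettes |
|---|---|---|
| PHOM [4], as evaluated in [5] | $18/n$ | $224/n$ |
| Marginal likelihood Bayesian method [5] | $4/n$ | $16/n$ |
| Common-offset method (Theorem 1) | $2/n$ | $4/n$ |
| Lower bound for all measurements | $2/(n+8)$ | $4/(n+16)$ |

For the phase differences of any large stabiliser state, the overhead is at most $2+o(1)$, and this is sharp. The general guarantee of [11], which also covers other parameters, is $4N$. Our overhead tends to one exactly for code families with growing simplex minors.

The upper bounds are asymptotic in $n$ for a fixed code, and the optimality statements concern noiseless states. The constants $\gamma_k$ given by our proof are very small. It remains open to find the true overhead of the surface code, to extend Theorem 4(c) to arbitrary single-qubit bases, and to determine the optimal constant under noise.

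## Appendix A. Scaling of the variance

We prove Theorem 2. Theorem 1 is the case $K=J$, where $\lambda_u=1$, combined with Proposition 1. All implied constants depend only on $C$ and $\mu$. We set $\phi_0=0$.

### A.1. The rough estimate

Given $K$ and $y$, subtract independent uniform phases $\theta_z$. Equation (6) holds on the block with $b$ in place of $d$. For $z\ne0$, multiply it by $e^{i(\theta_z-\theta_0)}$ and average over the angles. Only the two terms involving the components $0$ and $z$ survive. The pair $(K,y)$ occurs with probability $\mu(K)b/d$, so

$$
\mathbb E\big[\mathbf 1[K,y\text{ occur}]\;e^{i(\theta_z-\theta_0)}M_z\big]=\frac{\mu(K)}d\,e^{i(\phi_{(z,y)}-\phi_{(0,y)})}.
$$

Estimate this phase difference by the argument of the sample mean over the first $n_0$ copies, with $\arg 0=0$. The summands are independent and bounded, so the error of the sample mean has $2p$-th moment $O(n_0^{-p})$ for $p=1,3$. The same holds for its argument, because $|\arg w'-\arg w|_{2\pi}\le\pi|w'-w|/|w|$.

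The sets $K$ cover $J$, so any coordinate of $x$ can be flipped using at most two of these differences. Define $\tilde\phi_x$ by summing along a fixed path of at most $2r$ steps from $0$ to $x$. Represent $\delta_x=\phi_x-\tilde\phi_x$ in $(-\pi,\pi]$ and put $\Delta=\max_x|\delta_x|$. Uniformly in $\phi$,

$$
\mathbb E\Delta^2=O(n_0^{-1}),\qquad \mathbb E\Delta^6=O(n_0^{-3}). \tag{A.1}
$$

### A.2. The final estimate

Condition on $\tilde\phi$. For given $K$ and $y$, let

$$
f_y(s)=\frac1b\sum_z(-1)^{s\cdot z}e^{i(\delta_{(z,y)}-\delta_{(0,y)})}.
$$

The measured stabilisers act as translations of $z$. Their joint eigenvectors are the characters, so

$$
\Pr[S=s\mid K,y,\tau]=\Big|f_y(s)+\frac{e^{i\tau\beta}-1}b\Big|^2 .
$$

Averaging over $\tau$ gives

$$
\mathbb E\big[\tau\mathbf 1[S=s]\mid K,y\big]=\frac{2\sin\beta}b\operatorname{Im}f_y(s), \tag{A.2}
$$

$$
\Pr[S=s\mid K,y]=\frac{4\sin^2(\beta/2)}{b^2}\big(1-b\operatorname{Re}f_y(s)\big)+|f_y(s)|^2. \tag{A.3}
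$$

For $s\ne0$ we have $|f_y(s)|\le2\Delta$ and

$$
\operatorname{Im}f_y(s)=\frac1b\sum_z(-1)^{s\cdot z}\delta_{(z,y)}+O(\Delta^3).
$$

Let $a_u=d^{-1}\sum_x(-1)^{u\cdot x}\delta_x$. Averaging (A.2) over $y$ and $K$ yields

$$
\mathbb E\,\xi_u=a_u+O(\Delta^3). \tag{A.4}
$$

For $u=(s,t)$ and $u'=(s',t')$, the product $\xi_u\xi_{u'}$ vanishes unless $s=s'\ne0$. The leading term of (A.3) is independent of $y$, and $(-1)^{(t+t')\cdot y}$ averages to zero unless $t=t'$. Hence

$$
\mathbb E\,\xi_u\xi_{u'}=\frac{\mathbf 1[u=u']}{4\lambda_u\cos^2(\beta/2)}+O\Big(\Delta+\frac{\Delta^2}{\beta^2}\Big)
=\frac{\mathbf 1[u=u']}{4\lambda_u}+O\Big(\beta^2+\frac{\Delta^2}{\beta^2}\Big). \tag{A.5}
$$

By (9), the error in $\hat\phi_x-\hat\phi_{x'}$ is, modulo $2\pi$,

$$
\sum_{u\ne0}\big[(-1)^{u\cdot x}-(-1)^{u\cdot x'}\big](\overline\xi_u-a_u).
$$

The bracket is $\pm2$ when $u\cdot(x+x')=1$ and zero otherwise. By (A.4) and (A.5), the conditional mean squared error is at most

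$$
\frac1{n-n_0}\Big[\sum_{u\cdot(x+x')=1}\frac1{\lambda_u}+O\Big(\beta^2+\frac{\Delta^2}{\beta^2}\Big)\Big]+O(\Delta^6).
$$

Now use (A.1). The quantities $n_0/n$, $\beta^2$ and $1/(n_0\beta^2)$ are all $O(n^{-1/3})$, and $n_0^{-3}=O(n^{-2})$. This proves (10).

### A.3. Choice of the blocks

Write $|t|$ for the Hamming weight. For nonzero $x\in\mathbb F_2^m$, deleting a coordinate at which $x$ equals $1$ maps $\{t:t\cdot x=1\}$ bijectively onto $\mathbb F_2^{m-1}$. Therefore

$$
\sum_{t\cdot x=1}\frac m{|t|}\le m\sum_{j=0}^{m-1}\binom{m-1}j\frac1{\max(1,j)}\le2^m\min\Big\{2,\ 1+\frac6{m+1}\Big\}. \tag{A.6}
$$

In the last step we bounded $1/\max(1,j)$ by $\frac2{j+1}$ and by $\frac1{j+1}+\frac3{(j+1)(j+2)}$, respectively.

If $\mu$ is uniform on one-element sets, then $\lambda_u=|u|/r$. Equation (A.6) with $m=r$ gives the first bound in (11).

For the second bound, take a complete set $K$ of size $\kappa$. If $\kappa=r$, Theorem 1 applies. Otherwise put $m=r-\kappa$. Choose $K$ with probability $1-\eta$, and each one-element subset of $J\setminus K$ with probability $\eta/m$. Then $\lambda_u\ge1-\eta$ when $u|_K\ne0$, and $\lambda_{(0,t)}=\eta|t|/m$. By (A.6),

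$$
\sum_{u\cdot x=1}\frac1{\lambda_u}\le\frac d2\Big(\frac1{1-\eta}+\frac{2^{2-\kappa}}\eta\Big).
$$

The minimum of the bracket over $0<\eta<1$ is $(1+2^{1-\kappa/2})^2$. ∎

## Appendix B. Complete sets in the colour code

For a set $Y$ of qubits, let $C_Y$ be the space of codewords vanishing on $Y$. The following standard property of minors lets us work locally.

**Lemma 1.** *Suppose that $a:C_Y\to\mathbb F_2^k$ is linear and onto, and that every nonzero linear function of $a$ is the value of some qubit on $C_Y$. Then $\kappa(C)\ge k$.*

*Proof.* Regard the qubits as linear functions on $C$. Take a maximal independent subset of $Y$, and add a set $K$ of $k$ qubits reading the coordinates of $a$. The union is independent, so it extends to an information set $J$. The codewords vanishing on $J\setminus K$ lie in $C_Y$, and on them $a=x|_K$. Thus $K$ is complete. ∎

We now prove Theorem 3 by specifying which qubits are set to zero.

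**Cells.** Label the plaquettes by $(p,q)\in\mathbb Z^2$, with colour $p-q$ modulo $3$. The qubits are the triangles

$$
\{(p,q),(p+1,q),(p,q+1)\},\qquad\{(p+1,q),(p,q+1),(p+1,q+1)\}.
$$

A codeword is obtained by assigning a bit to each plaquette. Each qubit equals the sum of its three bits, which have three different colours.

Divide the rhombus into cells of $4\times4$ plaquettes, and set all qubits internal to a cell to zero. Two such triangles sharing an edge force their opposite bits to agree. The allowed assignments in a cell are therefore exactly $(u,v,u+v)$ on the three colours, with $u,v$ free.

For two cells sharing a side, three triangles of the first type have two vertices in one cell and one vertex in the other. This last vertex takes each colour once. The three qubits consequently read

$$
u+u',\qquad v+v',\qquad u+u'+v+v'. \tag{B.1}
$$

Each of them can be set to zero or left unconstrained.

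**An array of partial sums.** Use cells $(i,j)$ with $0\le i\le L$ and $0\le j\le L'$. Using (B.1), make $u$ constant along each row, with value $u_i$, and make $v$ constant along row $0$. Put $a_i=u_i+u_{i-1}$. For chosen coefficients $w_{ij}\in\{0,1\}$, impose

$$
v_{ij}+v_{i-1,j}=w_{ij}a_i ,
$$

by setting the second or third qubit of (B.1) to zero. These constraints determine the $v_{ij}$ from row $0$ and leave $a_1,\dots,a_L$ free.

The second qubit of (B.1) between cells $(i,j-1)$ and $(i,j)$ now reads

$$
\rho_{ij}=\sum_{l\le i}B_{lj}a_l,\qquad B_{lj}=w_{lj}+w_{l,j-1}.
$$

Every binary $L\times L'$ matrix $B$ can be obtained in this way.

**Producing all linear functions.** For an integer $h\ge1$, let $k=2h$, $L=k+2^h-1$ and $L'=2^{h+1}-1$. List the linear functions of $a_1,\dots,a_h$ as $f_0=0,f_1,\dots,f_{2^h-1}$.

For $1\le l<2^h$, choose column $l$ of $B$ so that $\rho_{Ll}=a_{k+l}+f_l+f_{l-1}$, and set that qubit to zero. This leaves $a_1,\dots,a_k$ free and enforces

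$$
a_{k+1}+\dots+a_{k+l}=f_l .
$$

In the remaining $2^h$ columns, choose the first $k$ entries so that $\rho_{kj}$ runs over all linear functions of $a_{h+1},\dots,a_k$. Set all later entries to $1$. Then $\rho_{k+l,j}=\rho_{kj}+f_l$, for $0\le l<2^h$, runs over all linear functions of $a_1,\dots,a_k$. Lemma 1 gives $\kappa(C)\ge2h$.

Since $2h\le2^h$, the array fits in a rhombus of side $2^{h+3}$. The largest $h$ with $2^{h+3}\le\ell$ satisfies $2^h>\ell/16$. Together with (11), this proves Theorem 3. ∎

## Appendix C. Lower bounds on the variance

### C.1. Reduction to the trace of the Fisher information

Write $\phi=\phi^*+\delta$ with $\sum_x\delta_x=0$. Give $\delta$ a prior $\varpi$ as in (4), supported in a ball about zero of radius at most $\pi/4$. From any estimate $\hat\phi$, form

$$
t_{xx'}=\arcsin\sin(\hat\phi_x-\hat\phi_{x'}-\phi^*_x+\phi^*_{x'}),\qquad\hat\delta_x=\frac1d\sum_{x'}t_{xx'}.
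$$

The errors $\epsilon_{xx'}=t_{xx'}-\delta_x+\delta_{x'}$ are antisymmetric, and $\mathbb E\epsilon_{xx'}^2\le\sigma_n^2$ as in Proposition 1. The vector $w=\hat\delta-\delta$ satisfies

$$
\sum_{x,x'}\epsilon_{xx'}(w_x-w_{x'})=\sum_{x,x'}(w_x-w_{x'})^2=2d\|w\|^2 .
$$

The Cauchy–Schwarz inequality gives $\mathbb E\|w\|^2\le(d-1)\sigma_n^2/2$. By (4) with $p=d-1$,

$$
\sigma_n^2\ge\frac{2(d-1)}{\mathbb E_\varpi\operatorname{tr}F_n+I}. \tag{C.1}
$$

The global phase carries no information, so the trace may be taken over all $d$ coordinates. For measurements on successive copies, $F_n$ is the sum of the expected conditional Fisher matrices. It thus suffices to bound the single-copy trace $\operatorname{tr}F$.

Refining a measurement cannot decrease $F$, so take rank-one elements $|e\rangle\langle e|$. For continuous outcomes, sums over $e$ become integrals. For each outcome put

$$
z_x=e^{i\phi_x}\langle e|c(x)\rangle,\qquad A=\sum_xz_x,\qquad\omega_e=A/|A|,
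$$

choosing any unit $\omega_e$ if $A=0$. The outcome probability is $p_e=|A|^2/d$, and $\partial p_e/\partial\phi_x=-(2/d)|A|\operatorname{Im}(\bar\omega_ez_x)$. Completeness gives $\sum_{e,x}|z_x|^2=d$. Therefore

$$
\operatorname{tr}F\le\frac4d\sum_{e,x}(\operatorname{Im}\bar\omega_ez_x)^2
=2-\frac2d\sum_e\operatorname{Re}\Big(\bar\omega_e^2\sum_xz_x^2\Big)
=4-\frac4d\sum_{e,x}(\operatorname{Re}\bar\omega_ez_x)^2. \tag{C.2}
$$

### C.2. Non-adaptive measurements

Fix a measurement and average over independent uniform phases. Write $A=z_x+B$ and $|z_x|=\rho>0$. Averaging over $\phi_x$ first gives

$$
\mathbb E\Big[z_x^2\frac{\bar A}A\Big]=\frac1{2\pi i}\oint_{|z|=\rho}\frac{\rho^2+z\bar B}{z+B}\,dz=\max(\rho^2-|B|^2,0)\ge0 .
$$

By (C.2), the average of $\operatorname{tr}F$ is at most $2$. For each $n$ there is consequently a centre $\phi^*$ with $\mathbb E_\varpi\operatorname{tr}F_n\le2n$. Equation (C.1) proves Theorem 4(a).

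### C.3. Sharpness of the factor two

Let $C=\mathbb F_2^r$, and take for $\phi^*$ the phases of the complete graph state,

$$
e^{i\phi^*_x}=(-1)^{|x|(|x|-1)/2}=\tfrac{1-i}2\,i^{|x|}+\tfrac{1+i}2\,(-i)^{|x|}.
$$

Every refined outcome of a single-qubit measurement scheme has the product form $\langle e|=\bigotimes_j(a_j\langle0|+b_j\langle1|)$. Define

$$
P=\tfrac{1-i}2\prod_j(a_j+ib_j),\qquad Q=\tfrac{1+i}2\prod_j(a_j-ib_j).
$$

These are the overlaps of $e$ with multiples of the orthogonal vectors $(|0\rangle\pm i|1\rangle)^{\otimes r}$. Completeness therefore gives $\sum_eP\bar Q=0$.

At $\phi^*$ we have $A=P+Q$ and $\sum_xz_x^2=2PQ$. If $|\omega|=1$ and $\bar\omega A$ is real, then $\bar\omega P=p+iv$ and $\bar\omega Q=q-iv$ with $p,q,v$ real. Hence, at $\phi^*$,

$$
G:=\operatorname{Re}\Big(\bar\omega^2\sum_xz_x^2\Big)-2\operatorname{Re}(P\bar Q)=4v^2\ge0 .
$$

The triples $(e,\phi,\omega)$ with $e$ a unit product vector, $|\omega|=1$ and $\bar\omega A$ real form a compact set, on which $G$ is continuous. For every $\epsilon>0$, we thus have $G\ge-\epsilon\|e\|^2$ for all product vectors throughout some neighbourhood of $\phi^*$.

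Since $\sum_e\|e\|^2=d$, equation (C.2) gives $\operatorname{tr}F\le2+2\epsilon$ there. Apply (C.1) with a prior supported in this neighbourhood. Letting $n\to\infty$ and then $\epsilon\to0$ proves Theorem 4(b).

### C.4. Codes without large complete sets

Assume $\kappa(C)<k$. We show that there are few essentially different measurements, and then choose phases that are unfavourable for all of them.

**Step 1: minors have few distinct qubits.** Let $C'$ be obtained from $C$ by setting some qubits to zero and deleting others, and let $j=\dim C'$. Let $\mathcal A\subseteq\mathbb F_2^j$ be the set of nonzero linear functions read by its qubits. We claim that

$$
|\mathcal A|\le N_j:=\min\big\{2^j,\ \lfloor3\cdot2^{j(1-2^{-k})}\rfloor\big\}. \tag{C.3}
$$

We use Szemerédi's cube argument; see also [20]. Suppose that the density $\rho=|\mathcal A|/2^j$ exceeds $3\cdot2^{-j/2^k}$. Then $(\rho/2)^{2^k}\ge2^{k-j}$.

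Starting from $\mathcal A_0=\mathcal A$, we construct sets $\mathcal A_i\subseteq\mathcal A$ of density at least $2(\rho/2)^{2^i}$, each invariant under translations by an $i$-dimensional subspace $V_i$. For $i\le k$ such a set has at least $2^{k+1}$ elements, so

$$
\sum_{w\notin V_i}|\mathcal A_i\cap(\mathcal A_i+w)|=|\mathcal A_i|^2-2^i|\mathcal A_i|\ge|\mathcal A_i|^2/2 .
$$

The largest of these intersections serves as $\mathcal A_{i+1}$, with $V_{i+1}$ spanned by $V_i$ and $w$.

Thus $\mathcal A$ contains a coset $g+V_k$, and $g\notin V_k$ because $0\notin\mathcal A$. Set a qubit reading $g$ to zero. The qubits of the coset then read all linear functions of $k$ independent bits. Lemma 1 contradicts $\kappa(C)<k$, which proves (C.3).

**Step 2: measurements as trees.** Part-way through a $Z$/equatorial measurement, the unmeasured qubits are supported on a coset of such a code $C'$. Label its words affinely by $x\in\mathbb F_2^j$. Suppose the next qubit reads $g\cdot x$, up to a constant. There are three cases.

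- A $Z$ measurement does nothing if $g=0$. Otherwise it splits the space into the halves $g\cdot x=0$ and $g\cdot x=1$.
- Suppose the measurement is equatorial and $C'$ has no nonzero word supported on this qubit alone. Deleting the qubit is then injective. Each outcome acts as $2^{-1/2}e^{i\theta(-1)^{g\cdot x}}$ for some $\theta$, up to a global phase. The outcome is a fair coin, independent of the state.
- Suppose the measurement is equatorial and $C'$ has such a word, corresponding to a shift $w$ of the labels. The measurement applies a phase of the same form and splits the space into the two eigenspaces of $x\mapsto x+w$.

By convexity of the Fisher information, we may fix all coins and random choices in advance. What remains is a measurement in an orthonormal basis of $\mathbb C^d$, described by a binary tree. A node of dimension $2^j$ applies at most $N_j$ phases $e^{i\theta_g(-1)^{g\cdot x}}$ and then splits. The split is specified by $g$ or by $(g,w)$, so it has at most $2^{2j+1}$ types. For each type we fix an affine labelling of the two children.

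**Step 3: counting trees.** Let $h\ge8$ be an integer to be chosen, and assume $r\ge h$. Stop the tree at dimension $2^h$. This defines a unitary $W$ from $\mathbb C^d$ to a direct sum of $m=d/2^h$ blocks, and corresponding orthogonal projectors $\Pi_1,\dots,\Pi_m$ on $\mathbb C^d$. The final basis refines these projectors.

At each node of dimension $2^j$, round the angles to multiples of $2\pi4^{-j}$. That level of the tree changes by at most $N_j\pi4^{-j}\le\pi2^{-j}$ in operator norm. Hence $W$ changes by at most $\pi2^{-h}$.

Each of the $d/2^j$ nodes at that level has at most $2^{2j+1+3jN_j}\le2^{6jN_j}$ rounded descriptions. The number of rounded trees is therefore at most $2^{\epsilon_hd}$, where

$$
\epsilon_h=18\sum_{j>h}j\,2^{-j/2^k}\longrightarrow0\qquad(h\to\infty).
$$

**Step 4: choosing the phases.** Let the $\zeta_x=e^{i\phi_x}$ be independent and uniform, so that $\psi=\zeta/\sqrt d$. Fix a rounded tree. For signs $\varepsilon_a=\pm1$ define

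$$
U=\sum_a\varepsilon_a\Pi_a,\qquad R_U(\phi)=\frac1d\sum_x\big|\operatorname{Re}\bar\zeta_x(U\zeta)_x\big| .
$$

The matrix $U$ is Hermitian and unitary. Thus $X=\operatorname{Re}\bar\zeta_x(U\zeta)_x$ has the law of $U_{xx}+\sum_{x'\ne x}|U_{xx'}|\cos\vartheta_{x'}$, with independent uniform angles. It follows that $\mathbb EX^2\ge1/2$ and $\mathbb EX^4\le3(\mathbb EX^2)^2$. Hölder's inequality gives $\mathbb E|X|\ge(\mathbb EX^2)^{3/2}/(\mathbb EX^4)^{1/2}$, so

$$
\mathbb E R_U\ge6^{-1/2}>0.4 .
$$

For a set $H$ of at most $m/100$ blocks, put $\Pi_H=\sum_{a\in H}\Pi_a$. Then $\mathbb E\|\Pi_H\psi\|^2=|H|/m$, so $\mathbb E\|\Pi_H\psi\|\le0.1$.

By the Cauchy–Schwarz inequality, $R_U$ and $\|\Pi_H\psi\|$ are $(2/\sqrt d)$-Lipschitz in $\phi$ for the Euclidean norm. A uniform angle is a $\sqrt{2\pi}$-Lipschitz function of a standard Gaussian. Gaussian concentration [21] bounds the probability of a one-sided deviation $t$ from the mean of a $\Lambda$-Lipschitz function by $e^{-t^2/(2\Lambda^2)}$. For $t=0.05$, this is $e^{-d/(6400\pi)}$.

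There are at most $2^{\epsilon_hd+m+1}\le2^{(\epsilon_h+2^{1-h})d}$ functions to control. Choose $h$, depending only on $k$, so that

$$
(\epsilon_h+2^{1-h})\ln2<\frac1{6400\pi}.
$$

By the union bound, some $\phi^*$ has $R_U\ge0.35$ and $\|\Pi_H\psi\|\le0.15$ for all rounded trees, signs and sets $H$.

Undoing the rounding changes either function by at most $2\pi2^{-h}<0.025$. The Lipschitz bound then gives a neighbourhood of $\phi^*$ in which every tree satisfies

$$
R_U\ge0.3\ \text{ for all signs},\qquad\|\Pi_H\psi\|\le0.2\ \text{ whenever }|H|\le m/100. \tag{C.4}
$$

**Step 5: the loss of information.** Fix a tree and a point $\phi$ in this neighbourhood. Regard $\mathbb C^d$ as a real inner product space, and let $\mathcal P$ be the orthogonal projection onto the real span of the vectors $\zeta_x|x\rangle$. Then $\|\mathcal Pv\|^2=\sum_x(\operatorname{Re}\bar\zeta_xv_x)^2$. In particular, $\|\mathcal PU\psi\|\ge R_U$.

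Put $\psi_a=\Pi_a\psi$, $p_a=\|\psi_a\|^2$ and $H=\{a:p_a>100/m\}$. Then $|H|\le m/100$. By (C.4), every choice of signs satisfies

$$
\Big\|\sum_{a\notin H}\varepsilon_a\mathcal P\psi_a\Big\|\ge0.3-0.2=0.1 .
$$

Averaging the square over the signs gives $\sum_{a\notin H}\|\mathcal P\psi_a\|^2\ge0.01$.

In the final measurement basis, $\psi_a=\sum_{e\in a}\sqrt{p_e}\,\omega_e e$, where the sum runs over the outcomes refining block $a$. By the Cauchy–Schwarz inequality,

$$
\|\mathcal P\psi_a\|^2\le p_a\sum_{e\in a}\|\mathcal P(\omega_ee)\|^2=p_a\sum_{e\in a}\sum_x(\operatorname{Re}\bar\omega_ez_x)^2 .
$$

Summing over $a\notin H$ yields $\sum_{e,x}(\operatorname{Re}\bar\omega_ez_x)^2\ge10^{-4}m$. By (C.2), every $Z$/equatorial measurement therefore satisfies

$$
\operatorname{tr}F\le4(1-\gamma),\qquad\gamma=10^{-4}2^{-h},
$$

throughout the neighbourhood. Equation (C.1) now gives

$$
\Gamma(C)\ge\frac{1-1/d}{1-\gamma}.
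$$

This is at least $1+\gamma/2$ once $d\ge2/\gamma$, which proves Theorem 4(c). ∎

## References

[1] Terhal B M 2015 *Rev. Mod. Phys.* **87** 307

[2] Steane A M 1996 *Phys. Rev. Lett.* **77** 793

[3] Bombin H and Martin-Delgado M A 2006 *Phys. Rev. Lett.* **97** 180501

[4] Müller M, Rivas A, Martínez E A, Nigg D, Schindler P, Monz T, Blatt R and Martin-Delgado M A 2016 *Phys. Rev. X* **6** 031030

[5] Martínez-García F, Vodola D and Müller M 2019 *New J. Phys.* **21** 123027 (arXiv:1904.06166)

[6] Ballester M A 2004 Entanglement is not very useful for estimating multiple phases, arXiv:quant-ph/0403190

[7] Humphreys P C, Barbieri M, Datta A and Walmsley I A 2013 *Phys. Rev. Lett.* **111** 070403

[8] Pezzè L *et al.* 2017 *Phys. Rev. Lett.* **119** 130504

[9] Girotti F, Godley A and Guţă M 2023 Optimal estimation of pure states with displaced-null measurements, arXiv:2310.06767

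[10] Zhou S, Zou C-L and Jiang L 2020 *Quantum Sci. Technol.* **5** 025005

[11] Mao L, Chen S, Huang H-Y, Preskill J and Zhou S 2026 Near-optimal quantum metrology with few-qubit measurements, arXiv:2608.01617

[12] Grewal S, Gupta M, He W, Sen A and Singhal M 2026 Nearly time-optimal pure state tomography with Pauli measurements, arXiv:2601.04444

[13] Gill R D and Massar S 2000 *Phys. Rev. A* **61** 042312

[14] Huang H-Y, Preskill J and Soleimanifar M 2024 Certifying almost all quantum states with few single-qubit measurements, arXiv:2404.07281

[15] Sarvepalli P and Raussendorf R 2010 *Phys. Rev. A* **82** 022304

[16] Gross D, Flammia S T and Eisert J 2009 *Phys. Rev. Lett.* **102** 190501; Bremner M J, Mora C and Winter A 2009 *Phys. Rev. Lett.* **102** 190502

[17] Gill R D and Levit B Y 1995 *Bernoulli* **1** 59

[18] Braunstein S L and Caves C M 1994 *Phys. Rev. Lett.* **72** 3439

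[19] Kubica A, Yoshida B and Pastawski F 2015 *New J. Phys.* **17** 083026

[20] Bonin J E and Qin H 2000 *Discrete Math.* **224** 37

[21] Ledoux M 2001 *The Concentration of Measure Phenomenon* (American Mathematical Society)
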